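\documentclass{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\DD{\mathbb D}
\def\LL{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tt}{(T(t))_{t\ge 0}}

\begin{document}

\title{Optimal resolvent conditions for admissibility of observation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounds $\|C(sI-A)^{-1}\|\le\varphi(s)$ which imply admissibility of an observation operator $C$ for contraction semigroups with arbitrary Hilbert output space. After a canonical regularization of $\varphi$, they are exactly those for which $\varphi^2$ is the density of a Carleson measure. A corresponding theorem holds for zero-class admissibility. For bounds depending only on $\re s$ the answer is the same for all bounded semigroups. We also show that the Weiss conjecture is true in the mean over initial states for every stable matrix, with an absolute constant, and that for dissipative $n\times n$ matrices it fails by exactly the order $\sqrt{\log n}$. A transport system with scalar output answers a question of Haak on weak-type admissibility in the negative.
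\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a bounded $C_0$-semigroup $\Tt$ on a complex Hilbert space $H$, let $Y$ be a second Hilbert space, and let $C\in\LL(D(A),Y)$. We study the system
\[
\dot x(t)=Ax(t),\qquad y(t)=Cx(t),\qquad t\ge0 .
\]

\begin{definition}
For $0<\eta\le\infty$ let $K_\eta\in[0,\infty]$ be the least constant such that
\[
\int_0^\eta\|CT(t)x\|^2\,dt\le K_\eta^2\|x\|^2,\qquad x\in D(A).
\]
The operator $C$ is {\em finite-time admissible} if $K_1<\infty$, {\em infinite-time admissible} if $K_\infty<\infty$, and {\em zero-class admissible} if $K_\eta\to0$ as $\eta\to0$.
\end{definition}

The last notion is due to Xu, Liu and Yung \cite{XLY}. In applications the resolvent $R(s)=(sI-A)^{-1}$ is usually more accessible than the semigroup, and one would like to decide these properties from the size of $CR(s)$ on the right half-plane $\CC_+$. Infinite-time admissibility implies the {\em Weiss condition}
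\begin{equation}\label{weiss}
m:=\sup_{s\in\CC_+}\sqrt{\re s}\,\|CR(s)\|<\infty ,
\end{equation}
and Weiss \cite{We} conjectured the converse. It holds for contraction semigroups when $\dim Y<\infty$ \cite{JP}, and for analytic semigroups with a square function estimate \cite{LM}. It fails for the right shift when $\dim Y=\infty$ \cite{JPP02}, and for analytic semigroups even when $Y=\CC$ \cite{JZ}. There are necessary and sufficient conditions involving all powers of certain rational functions of $A$, see \cite{PP}, but they are much harder to check than \eqref{weiss}.

This leaves the question of what should replace \eqref{weiss}: for which functions $\varphi$ does the bound
\begin{equation}\label{bound}
\|CR(s)\|\le\varphi(s),\qquad s\in\CC_+,
\end{equation}
guarantee admissibility? Zwart \cite{Zw} gave a sufficient condition for functions of $\re s$. It covers
\begin{equation}\label{log}
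\varphi(s)=(\re s)^{-1/2}\bigl(\log(2+\re s)\bigr)^{-\gamma}
\end{equation}
on finite time intervals when $\gamma>\frac12$. Jacob, Partington and Pott \cite{JPP09} observed that zero-class admissibility then follows, and gave counterexamples for $\gamma<\frac12$. They also studied the {\em modified Weiss condition}, which requires in addition to \eqref{weiss} that $\sqrt{\re s}\,\|CR(s)\|\to0$ uniformly as $\re s\to\infty$. They showed that it characterizes zero-class admissibility in several cases where the Weiss conjecture holds.

In this paper we answer the question completely for contraction semigroups. The Weiss condition says that the measure with density $\|CR(s)\|^2$ gives mass $O(h)$ to the half of each Carleson square of side $h$ which lies away from the imaginary axis. We prove that the same estimate on the whole square implies admissibility for every output space, and that no other bound on the resolvent norm does. More precisely, Theorem \ref{main} computes, up to absolute factors, the largest value of $K_\eta$ compatible with \eqref{bound}, for every $\varphi$ and every $\eta$. The Carleson condition is not necessary for an individual system. However, in all the cases that it and \eqref{weiss} leave undecided, there are an admissible and a non-admissible system with identical resolvent norms (Corollary \ref{tri}).

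We then ask what the Weiss condition itself implies. For every stable matrix $A$ and every $C$, the mean output energy over all unit initial states is at most an absolute multiple of $m^2$ (Theorem \ref{matrix}). Neither contractivity nor a bound for the semigroup is needed for this.

Section \ref{prelim} contains preliminaries and the basic estimate, and Section \ref{optimal} the main theorem and its consequences. Section \ref{finite} deals with matrices and with random initial states. The counterexamples in Section \ref{counter} settle the case $\gamma=\frac12$ of \eqref{log} and the open problem posed by Haak in \cite{Ha}.

\section{Resolvent bounds and Carleson measures}\label{prelim}

We write $s=\sigma+i\omega$, and $da$ for area measure. Unless stated otherwise, $c$ is an absolute positive constant, whose value may change from line to line. The space $H^2(\CC_+)$ is normed so that the Laplace transform from $L^2(0,\infty)$ is unitary. For measurable $w\ge0$ on $\CC_+$ put
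\[
[w]=\sup_{h>0,\ \omega_0\in\RR}\ \frac1h\int_{\omega_0}^{\omega_0+h}\!\!\int_0^h w(\sigma+i\omega)\,d\sigma\,d\omega .
\]
Carleson's theorem \cite[Chapter II]{Ga} states that
\begin{equation}\label{carleson}
c^{-1}[w]\le\sup\Bigl\{\int_{\CC_+}|f|^2w\,da:\ \|f\|_{H^2(\CC_+)}\le1\Bigr\}\le c\,[w].
\end{equation}

The resolvent identity improves an arbitrary bound \eqref{bound} automatically, and this has to be taken into account. By a {\em majorant} we mean any function $\varphi:\CC_+\to[0,\infty]$ which is not identically infinite. Define
\[
d(\lambda,s)=1+\frac{|s-\lambda|}{\re\lambda},\qquad
\varphi_*(\lambda)=\inf_{s\in\CC_+}d(\lambda,s)\varphi(s),\qquad
\kappa_\eta(\varphi)=\bigl[\varphi_*^2\,\chi_{\{\re s>1/\eta\}}\bigr],
\]
where $0<\eta\le\infty$ and $1/\infty=0$.

\begin{lemma}\label{regular}
Let $\varphi$ be a majorant.
\begin{enumerate}
\item We have $\varphi_*\le\varphi$ and $\varphi_*(\lambda)\le d(\lambda,s)\varphi_*(s)$ for $\lambda,s\in\CC_+$. The function $\varphi_*$ is finite and continuous.
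\item If $\|T(t)\|\le M$ for all $t\ge 0$ and \eqref{bound} holds, then $\|CR(s)\|\le M\varphi_*(s)$ on $\CC_+$.
\item If $s\in\CC_+$ and $\sigma\ge1/\eta$, then $\sigma\varphi_*(s)^2\le c\,\kappa_\eta(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d(\lambda,\mu)\ge\re\mu/\re\lambda$, we have $d(\lambda,s)\le d(\lambda,\mu)d(\mu,s)$, which gives (1). Part (2) follows from $CR(\lambda)=CR(s)\bigl(I+(s-\lambda)R(\lambda)\bigr)$ and $\|R(\lambda)\|\le M/\re\lambda$. By (1), $\varphi_*\ge\varphi_*(s)/3$ on the square $(\sigma,2\sigma)\times(\omega,\omega+\sigma)$. This square lies in a Carleson square of side $2\sigma$, and (3) follows.
\end{proof}

In particular, for a contraction semigroup the function $\psi=\|CR(\cdot)\|$ satisfies $\psi_*=\psi$.

Suppose for the rest of this section that $\Tt$ is a contraction semigroup. The operators $V_s=2\sigma R(s)-I$ are then contractions, and we put
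\[
\delta(s)=\|I-V_sV_s^*\|\le1 .
\]
Let $V=V_1$, $D=(I-VV^*)^{1/2}$ and $C_1=\sqrt2\,CR(1)$. For $z$ in the unit disc $\DD$ and $s=(1-z)/(1+z)$ we have $\sigma=(1-|z|^2)/|1+z|^2$ and $I-zV=(1+z)(sI-A)R(1)$. Hence
\begin{equation}\label{cayley}
C_1(I-zV)^{-1}=\frac{\sqrt2}{1+z}\,CR(s),\qquad
(1-|z|^2)\|C_1(I-zV)^{-1}\|^2=2\sigma\|CR(s)\|^2 .
\end{equation}
The operator $(V-\bar zI)(I-zV)^{-1}$ is a unimodular multiple of $V_s$. Therefore
\[
I-V_sV_s^*=(1-|z|^2)(I-zV)^{-1}D^2(I-\bar zV^*)^{-1},
\]
and so
\begin{equation}\label{defect}
(1-|z|^2)\|(I-zV)^{-1}D\|^2=\delta(s).
\end{equation}
The map $f(s)\mapsto\sqrt2(1+z)^{-1}f(s)$ is unitary from $H^2(\CC_+)$ onto $H^2(\DD)$. By \eqref{cayley} it follows that
\begin{equation}\label{discrete}
K_\infty^2=\sup_{\|x\|\le1}\sum_{n\ge0}\|C_1V^nx\|^2 .
\end{equation}

The next proof splits the output energy into a Toeplitz part and a Hankel part, as in \cite{JP,JPP03}. The Hankel part is treated by the classical area integral argument for Fefferman's inequality \cite[Chapter VI]{Ga}, which does not involve the dimension of $Y$.

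\begin{proposition}\label{basic}
For every contraction semigroup and every $C\in\LL(D(A),Y)$,
\[
K_\infty^2\le2m^2+c\,\bigl[\,\delta\,\|CR(\cdot)\|^2\bigr].
\]
\end{proposition}

\begin{proof}
Let $k_0$ denote the Carleson norm on the right; we may assume that $m$ and $k_0$ are finite. By \eqref{discrete} and duality it suffices to estimate $\xi=\sum_nV^{*n}C_1^*u_n$ for finitely supported sequences $(u_n)$ in $Y$ with $\sum\|u_n\|^2\le1$. Let $J$ be the strong limit of the decreasing sequence $V^kV^{*k}$. Then $0\le J\le I$, $VJV^*=J$, and
\begin{equation}\label{split}
\|\xi\|^2=\langle J\xi,\xi\rangle+\sum_{k\ge0}\|DV^{*k}\xi\|^2 .
\end{equation}

The operator $C_1V^kJV^{*n}C_1^*$ depends only on $n-k$; call it $\tau_{n-k}$. For $z=re^{i\theta}$, \eqref{cayley} gives
\[
\sum_{j\in\mathbb Z}r^{|j|}e^{-ij\theta}\tau_j=(1-r^2)\,C_1(I-zV)^{-1}J(I-\bar zV^*)^{-1}C_1^*\le2m^2I .
\]
Evaluate this quadratic form at $\sum u_ne^{in\theta}$, average over $\theta$ and let $r\to1$. We obtain
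\[
\langle J\xi,\xi\rangle=\sum_{n,k}\langle\tau_{n-k}u_n,u_k\rangle\le2m^2 .
\]

For the second term of \eqref{split}, take a finitely supported sequence $(v_k)$ in $H$ with $\sum\|v_k\|^2\le1$, and put
\[
u=\sum u_nz^n,\quad u^\sharp=\sum(n+1)u_nz^n,\quad v=\sum v_k\bar z^k,\quad v^\sharp=\sum(k+1)v_k\bar z^k .
\]
Let $G(z)=C_1(I-zV)^{-2}D=\sum_j(j+1)z^jC_1V^jD$. By \eqref{cayley} and \eqref{defect},
\begin{equation}\label{Gbound}
(1-|z|^2)^2\|G(z)\|^2\le2\sigma\,\delta(s)\|CR(s)\|^2\le2m^2 .
\end{equation}
Since $\frac1\pi\int_\DD|z|^{2j}(1-|z|^2)\,da=\frac1{(j+1)(j+2)}$, we have
\begin{equation}\label{green}
\begin{split}
\sum_k\langle v_k,DV^{*k}\xi\rangle&=\sum_{n,k}\langle C_1V^{n+k}Dv_k,u_n\rangle\\
&=\frac1\pi\int_\DD\bigl(\langle Gv,u^\sharp\rangle+\langle Gv^\sharp,u\rangle\bigr)(1-|z|^2)\,da .
\end{split}
\end{equation}
The same formula shows that $\int_\DD\|u^\sharp\|^2(1-|z|^2)\,da\le\pi$, and likewise for $v^\sharp$.

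Put $d\mu=(1-|z|^2)\|G(z)\|^2da(z)$. Let $g\in H^2(\DD)$, and write $g(z)=\sqrt2(1+z)^{-1}f(s)$ with $f\in H^2(\CC_+)$. From \eqref{Gbound}, the relation $da(s)=4|1+z|^{-4}da(z)$ and \eqref{carleson} we get
\[
\int_\DD|g|^2d\mu\le\int_{\CC_+}|f(s)|^2\,\delta(s)\|CR(s)\|^2\,da(s)\le c\,k_0\|g\|^2 .
\]
Applied to the coordinates of $u$ and to the conjugate coordinates of $v$, this gives $\int(\|u\|^2+\|v\|^2)\,d\mu\le ck_0$. By the Cauchy--Schwarz inequality, \eqref{green} has modulus at most $c\sqrt{k_0}$. Hence the second term of \eqref{split} is at most $ck_0$.
\end{proof}

\section{Optimal conditions for admissibility and zero-class admissibility}\label{optimal}

The main theorem says that the worst case compatible with any resolvent bound is measured by $\kappa_\eta$, and that it occurs for the right shift of multiplicity one.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following hold for every majorant $\varphi$.
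\begin{enumerate}
\item If $\Tt$ is a contraction semigroup, $Y$ is any Hilbert space, and $C\in\LL(D(A),Y)$ satisfies \eqref{bound}, then
\[
K_\eta^2\le c\,\kappa_\eta(\varphi),\qquad0<\eta\le\infty .
\]
\item For the right shift semigroup on $L^2(0,\infty)$ there exist a Hilbert space $Y$ and an operator $C\in\LL(D(A),Y)$ satisfying \eqref{bound} such that
\[
K_\eta^2\ge c^{-1}\kappa_\eta(\varphi),\qquad0<\eta\le\infty .
\]
\end{enumerate}
Consequently, in the class of contraction semigroups with arbitrary output spaces, the bound \eqref{bound} implies
\begin{itemize}
\item infinite-time admissibility if and only if $\varphi_*^2\,da$ is a Carleson measure;
\item finite-time admissibility if and only if $\kappa_1(\varphi)<\infty$;
\item zero-class admissibility if and only if $\kappa_\eta(\varphi)\to0$ as $\eta\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Put $r=1/\eta$ and $\kappa=\kappa_\eta(\varphi)$. We apply Proposition \ref{basic} to $A-rI$. By Lemma \ref{regular},
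\[
\|CR(s+r)\|^2\le\varphi_*(s+r)^2\le\frac{c\kappa}{\sigma+r}.
\]
Thus the Weiss constant for $A-rI$ is at most $c\sqrt\kappa$. The integral of $\varphi_*(\cdot+r)^2$ over a Carleson square of side $h$ is at most $2h\kappa$ if $h\ge r$, by the definition of $\kappa$. If $h<r$ it is at most $c\kappa h^2/r\le c\kappa h$. Hence, for $x\in D(A)$,
\[
\int_0^\eta\|CT(t)x\|^2dt\le e^2\int_0^\infty\|Ce^{-rt}T(t)x\|^2dt\le c\kappa\|x\|^2 .
\]

(2) We identify $L^2(0,\infty)$ with $H^2(\CC_+)$. Writing $\zeta$ for the variable and $\rho=\re\zeta$, we have $T(t)f=e^{-t\zeta}f$ and $R(s)f=f/(s+\zeta)$. For an absolute constant $\varepsilon>0$ to be chosen, define
\[
Y=L^2\bigl(\CC_+,\ \varphi_*(\bar\zeta)^2\rho^3\,da(\zeta)\bigr),\qquad Cf=\varepsilon f' .
\]
Both $\rho$ and $|s-\bar\zeta|$ are at most $|s+\zeta|$, so Lemma \ref{regular}(1) yields
\[
\rho\,\varphi_*(\bar\zeta)\le2|s+\zeta|\,\varphi_*(s),\qquad s,\zeta\in\CC_+ .
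\]
For $f\in H^2(\CC_+)$ it follows that
\[
\|CR(s)f\|_Y^2=\varepsilon^2\Bigl\|\frac{f'}{s+\zeta}-\frac f{(s+\zeta)^2}\Bigr\|_Y^2
\le8\varepsilon^2\varphi_*(s)^2\int_{\CC_+}\Bigl(\rho|f'|^2+\frac{\rho\,|f|^2}{|s+\zeta|^2}\Bigr)da(\zeta).
\]
By Plancherel's theorem, $\int\rho|f'|^2da=\frac\pi2\|f\|^2$. Moreover $\rho/|s+\zeta|^2\le1/|\zeta+i\omega|$, and the integral of the last function over any square of side $h$ is at most $ch$. By \eqref{carleson} we conclude that $\|CR(s)\|\le c\varepsilon\varphi_*(s)$. Thus $C\in\LL(D(A),Y)$, and \eqref{bound} holds if $\varepsilon$ is small enough.

For $f\in D(A)$ we have $CT(t)f=\varepsilon e^{-t\zeta}(f'-tf)$. At each point $\zeta$ with $\rho>1/\eta$,
\[
\int_0^\eta e^{-2t\rho}|f'-tf|^2dt\ge e^{-2}\int_0^{1/\rho}|f'-tf|^2dt\ge\frac{|f|^2}{12e^2\rho^3},
\]
because $\int_0^\ell|\alpha-t\beta|^2dt\ge|\beta|^2\ell^3/12$ for all $\alpha,\beta\in\CC$. Therefore
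\[
\int_{\{\rho>1/\eta\}}|f(\zeta)|^2\varphi_*(\bar\zeta)^2\,da(\zeta)\le cK_\eta^2\|f\|^2 .
\]
By Fatou's lemma this extends to all $f\in H^2(\CC_+)$. The lower bound in \eqref{carleson} now gives $\kappa_\eta(\varphi)\le cK_\eta^2$.
\end{proof}

Together with the theorem of Jacob and Partington, this identifies all the information on admissibility that is contained in the norm of $CR(s)$.

\begin{corollary}\label{tri}
Let $\Tt$ be a contraction semigroup, $C\in\LL(D(A),Y)$ and $\psi(s)=\|CR(s)\|$.
\begin{enumerate}
\item If $\sigma\psi(s)^2$ is unbounded, then $C$ is not infinite-time admissible.
\item If $[\psi^2]<\infty$, then $C$ is infinite-time admissible.
\item In every other case there are two systems with contraction semigroups such that both satisfy $\|C'(sI-A')^{-1}\|=\psi(s)$ for all $s\in\CC_+$, and exactly one of them is infinite-time admissible.
\end{enumerate}
\end{corollary}

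\begin{proof}
Part (1) is the necessity of \eqref{weiss}, and (2) follows from Theorem \ref{main}. For (3) we use orthogonal sums of systems, taken in both the state and the output spaces. The resolvent norm and the constant $K_\infty$ of such a sum are the suprema of those of the summands.

The sum of the scalar systems $(A,\langle C\,\cdot,e\rangle)$ over all unit vectors $e\in Y$ has resolvent norm $\psi$. It is infinite-time admissible, since $K_\infty\le cm$ for contraction semigroups with scalar output (\cite{JP}; see \cite[Proposition 2.1]{JPP09} for the uniformity of the constant). The sum of $(A,C)$ and the system of Theorem \ref{main}(2) for $\varphi=\psi$ also has resolvent norm $\psi$. It is not infinite-time admissible, since $\kappa_\infty(\psi)=[\psi^2]=\infty$.
\end{proof}

For majorants depending only on $\re s$, contractivity plays no role. In the next result the implication (1)$\Rightarrow$(2) is essentially Zwart's theorem \cite{Zw}; the new assertion is that his condition is necessary.

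\begin{theorem}\label{radial}
For a majorant $\varphi$ depending only on $\re s$ the following are equivalent.
\begin{enumerate}
\item $\int_1^\infty\varphi_*(\sigma)^2\,d\sigma<\infty$.
\item The bound \eqref{bound} implies zero-class admissibility for every bounded semigroup and every $Y$.
\item The bound \eqref{bound} implies finite-time admissibility for the right shift and every $Y$.
\end{enumerate}
The same holds with $\int_0^\infty$ in {\rm(1)} and infinite-time admissibility in {\rm(2)} and {\rm(3)}.
\end{theorem}

\begin{proof}
Here $\varphi_*$ depends only on $\re s$, and $\kappa_\eta(\varphi)=\int_{1/\eta}^\infty\varphi_*^2\,d\sigma$. So (3) implies (1) by Theorem \ref{main}(2), and clearly (2) implies (3). Suppose that $\|T(t)\|\le M$ and that \eqref{bound} holds. For $x\in D(A)$ the Laplace transform of $tCT(t)x$ is $CR(s)^2x$. Since $\int_0^\infty\sigma t^2e^{-2\sigma t}d\sigma=\frac14$ and $\int_\RR\|R(s)x\|^2d\omega\le\pi M^2\|x\|^2/\sigma$, Plancherel's theorem and Lemma \ref{regular}(2) give
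\[
\int_0^\infty\|CT(t)x\|^2dt=\frac2\pi\int_{\CC_+}\sigma\|CR(s)^2x\|^2da\le2M^4\|x\|^2\int_0^\infty\varphi_*^2\,d\sigma .
\]
The same computation for $A-\eta^{-1}I$ gives $K_\eta^2\le2e^2M^4\kappa_\eta(\varphi)$. This proves both versions of (2).
\end{proof}

\begin{remark}\label{horizontal}
Theorem \ref{main} shows that for contraction semigroups
\[
K_\infty^2\le c\,\sup_{\omega\in\RR}\int_0^\infty\|CR(\sigma+i\omega)\|^2\,d\sigma ,
\]
whereas Zwart's condition has the supremum inside the integral. The majorant $|s|^{-1/2}$ shows that the Carleson condition is weaker still. For a bounded analytic semigroup, \eqref{weiss} is equivalent to a bound by a multiple of $|s|^{-1/2}$, so we recover the contractive case of Le Merdy's theorem \cite{LM}. For the same reason, the example of \cite{JZ} shows that Theorem \ref{main}(1) does not extend to all bounded semigroups. We do not determine the sufficient majorants for that larger class, except in the situation of Theorem \ref{radial}.
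\end{remark}

\begin{example}
Let $0<\beta<1$, and let $\Tt$ be a contraction semigroup with
\[
\|R(s)\|\le\frac{b}{\sigma+(1+|\omega|)^\beta},\qquad s\in\CC_+ .
\]
Estimates of this kind arise for elastic systems with weak structural damping \cite{CT}, where the semigroup is in general neither normal nor analytic. Suppose that
\[
\|Cx\|\le b\,\|x\|^{1-\beta/2}\|Ax\|^{\beta/2},\qquad x\in D(A).
\]
This covers $C=S(-A)^{\beta/2}$ with $S\in\LL(H,Y)$. Put $w=1+|\omega|$. From $\|AR(s)\|\le1+|s|\,\|R(s)\|$ we obtain
\[
\|CR(s)\|^2\le b'\,\frac{w^\beta+\sigma^\beta}{(\sigma+w^\beta)^2},
\]
with $b'$ depending only on $b$. The integral of the fraction over $\sigma>0$ is at most $1+\int_0^\infty\sigma^\beta(\sigma+1)^{-2}d\sigma$. By Remark \ref{horizontal}, $C$ is infinite-time admissible. Normal semigroups and exponents strictly below $\beta/2$ were treated in \cite[Section 3]{JPP09}.
\end{example}

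\section{The Weiss condition in finite dimensions}\label{finite}

Let $A$ be an $n\times n$ matrix which is {\em stable}, meaning that its eigenvalues have negative real parts. Let $C:\CC^n\to Y$ be linear, and let
\[
P=\int_0^\infty e^{tA^*}C^*Ce^{tA}\,dt
\]
be the observability Gramian. Then $K_\infty^2=\|P\|$, while $n^{-1}\tr P$ is the mean of $\int_0^\infty\|y(t)\|^2dt$ over initial states uniformly distributed on the unit sphere. The following theorem is the counterpart for admissibility of the Kreiss matrix theorem \cite{Sp}.

\begin{theorem}\label{matrix}
There is an absolute constant $c$ such that for every stable $n\times n$ matrix $A$ and every $C$:
\begin{enumerate}
\item $n^{-1}\tr P\le c\,m^2$, and in particular $K_\infty\le c\sqrt n\,m$;
\item if $A+A^*\le0$, then $K_\infty\le c\sqrt{\log(en)}\,m$.
\end{enumerate}
The orders $\sqrt n$ and $\sqrt{\log(en)}$ are best possible.
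\end{theorem}

Inequalities with the factor $\sqrt n$ for a single rational function of degree $n$ belong to the theory developed by Dyn'kin \cite{Dy}, see also \cite{BZ}. Applied to one initial state at a time, such an inequality would give only $\tr P\le cn^2m^2$. Formula \eqref{repr} below is a matrix analogue of Dyn'kin's integral representations.

Let $S_p$ denote the Schatten classes. For a matrix function $U$ on $\CC_+$ we put $U_\sigma(\omega)=U(\sigma+i\omega)$, and we write $|\cdot|_p$ for the norm of $L^p(\RR;S_p)$.

\begin{lemma}\label{schatten}
Let $Z$ be a stable $n\times n$ matrix with $Z+Z^*=-C_0^*C_0$, and let $U(s)=C_0(sI-Z)^{-1}$. For each $q>2$ there is a constant $c_q$, depending only on $q$, such that
\[
\int_0^\infty\bigl(\sigma^{1/2-1/q}|U_\sigma|_q\bigr)^q\,\frac{d\sigma}\sigma\le c_q\,n .
\]
\end{lemma}

\begin{proof}
The map $x\mapsto C_0e^{tZ}x$ is an isometry into $L^2(0,\infty;Y)$, and $-U'$ is the Laplace transform of $tC_0e^{tZ}$. Hence $\sigma^{3/2}\|U'(s)\|\le1$ and $\int\sigma\|U'\|_{S_2}^2da=\pi n/2$. The function $h(\sigma)=\sigma^{3/2-1/q}|U'_\sigma|_q$ therefore satisfies
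\[
\int_0^\infty h^q\,\frac{d\sigma}\sigma=\int_{\CC_+}\|\sigma^{3/2}U'\|_{S_q}^q\frac{da}{\sigma^2}\le\int_{\CC_+}\|\sigma^{3/2}U'\|_{S_2}^2\frac{da}{\sigma^2}=\frac{\pi n}2 .
\]
Since $U_\sigma=-\int_\sigma^\infty U'_\rho\,d\rho$, we have
\[
\sigma^{1/2-1/q}|U_\sigma|_q\le\int_\sigma^\infty(\sigma/\rho)^{1/2-1/q}h(\rho)\,\frac{d\rho}\rho .
\]
Young's inequality on the multiplicative group $(0,\infty)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
(1) We may assume that $Y$ is finite-dimensional. We may also assume that $P$ is invertible: replace $Cx$ by $(Cx,\varepsilon x)$, which changes $m$ by $O(\varepsilon)$, and let $\varepsilon\to0$. Put
\[
X=P^{1/2},\qquad Z=XAX^{-1},\qquad C_0=CX^{-1}.
\]
The Lyapunov equation $A^*P+PA=-C^*C$ becomes $Z+Z^*=-C_0^*C_0$. Hence
\begin{equation}\label{gram}
\int_0^\infty e^{tZ^*}C_0^*C_0e^{tZ}dt=I=\int_0^\infty e^{tZ}C_0^*C_0e^{tZ^*}dt .
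\end{equation}
By the second equality, $g(t)=C_0e^{tZ^*}X$ satisfies $\int_0^\infty\|g(t)\|_{S_2}^2dt=\tr P$.

Define
\[
U(s)=C_0(sI-Z)^{-1},\qquad W(s)=(sI-Z)^{-1}C_0^*,\qquad F(s)=\bigl(U(s)W(s)\bigr)^*CR(s).
\]
The functions $UW$ and $CR$ are the Laplace transforms of $tC_0e^{tZ}C_0^*$ and $C_0e^{tZ}X$, respectively. So for $t>0$,
\[
f_\sigma(t):=\frac1{2\pi}\int_\RR F_\sigma(\omega)e^{-i\omega t}d\omega
=\int_0^\infty(v+t)e^{-\sigma(2v+t)}C_0e^{(v+t)Z^*}C_0^*C_0e^{vZ}X\,dv .
\]
Multiply by $e^{-\sigma t}$ and integrate in $\sigma$. Using the first equality in \eqref{gram}, we find
\begin{equation}\label{repr}
g(t)=2\int_0^\infty e^{-\sigma t}f_\sigma(t)\,d\sigma,\qquad t>0 .
\end{equation}
All these integrals converge absolutely, as $A$ is stable and $\|F(s)\|=O((1+|s|)^{-3})$.

Let $E_\sigma$ be the convolution of $F_\sigma$ with the Poisson kernel $\sigma/(\pi(\sigma^2+\omega^2))$. Passing from $F_\sigma$ to $E_\sigma$ multiplies $f_\sigma(t)$ by $e^{-\sigma|t|}$, and $|E_\sigma|_p\le|F_\sigma|_p$. By \eqref{repr}, Plancherel's theorem and H\"older's inequality,
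\begin{equation}\label{double}
\tr P\le\frac2\pi\Bigl|\int_0^\infty E_\sigma\,d\sigma\Bigr|_2^2
\le\frac4\pi\int_0^\infty\!\!\int_0^\sigma|F_\sigma|_4\,|F_\rho|_{4/3}\,d\rho\,d\sigma .
\end{equation}

For $p>1$ put $b_p(\sigma)=\sigma^{1-1/p}|U_\sigma|_{2p}|W_\sigma|_{2p}$. Lemma \ref{schatten} applies to $U$, and with $Z^*$ in place of $Z$ it applies to $W(\bar s)^*$. By the Cauchy--Schwarz inequality, $\int_0^\infty b_p^p\,d\sigma/\sigma\le c_{2p}\,n$. The Weiss condition and H\"older's inequality give
\[
|F_\sigma|_p\le m\,\sigma^{-1/2}|U_\sigma|_{2p}|W_\sigma|_{2p}=m\,\sigma^{1/p-3/2}\,b_p(\sigma).
\]
We insert this into \eqref{double} and use the inequalities of H\"older and Young:
\[
\tr P\le\frac{4m^2}\pi\int_0^\infty\!\!\int_0^\sigma\Bigl(\frac\rho\sigma\Bigr)^{1/4}b_4(\sigma)\,b_{4/3}(\rho)\,\frac{d\rho}\rho\,\frac{d\sigma}\sigma
\le c\,m^2\,n^{1/4}n^{3/4}.
\]

(2) Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Since $V_s$ is a contraction, its smallest singular value is at least $|\det V_s|$. Thus
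\[
\delta(s)\le1-|\det V_s|^2=1-\prod_{j=1}^n\Bigl|\frac{\bar s+\lambda_j}{s-\lambda_j}\Bigr|^2\le\sum_{j=1}^n\frac{4\sigma|\re\lambda_j|}{|s-\lambda_j|^2},
\]
and so $\int_\RR\delta(\sigma+i\omega)\,d\omega\le4\pi n\sigma$. As also $\delta\le1$, we obtain
\[
\bigl[\,\delta\,\|CR(\cdot)\|^2\bigr]\le m^2\sup_{h>0}\frac1h\int_0^h\min(h,4\pi n\sigma)\,\frac{d\sigma}\sigma=m^2\bigl(1+\log(4\pi n)\bigr).
\]
Now apply Proposition \ref{basic}.

To see that (2) is sharp, let $Ne_j=e_{j+1}$ for $j<n$ and $Ne_n=0$. The matrix $A=(N-I)(N+I)^{-1}$ is stable and dissipative, and $V=N$. Choose $C$ so that $C_1=\diag(j^{-1/2})$. Then $\|C_1N^k\|\le(k+1)^{-1/2}$, whence $\|C_1(I-zN)^{-1}\|\le c(1-|z|)^{-1/2}$. Thus $m\le c$ by \eqref{cayley}, while \eqref{discrete} with $x=e_1$ gives $K_\infty^2\ge\sum_{j=1}^n1/j$.

For the order $\sqrt n$, take $A=\diag(-4^k)_{k=1}^n$, $Cx=\sum2^kx_k$ and $x^0=(1,\dots,1)$. Give $\CC^n$ the Hilbert norm
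\[
\|\alpha x^0+x'\|^2=|\alpha|^2+L^2\sum|x'_k|^2\qquad\Bigl(\sum x_k'=0\Bigr).
\]
Since $\sqrt\sigma\sum_k2^k/(\sigma+4^k)\le c$, we have $m\le c$ for large $L$. On the other hand, $K_\infty^2\ge\int_0^\infty(\sum_k2^ke^{-4^kt})^2dt\ge n/2$.
\end{proof}

Part (1) is uniform in the dimension, so it also applies to infinite-dimensional systems. The sequence $(e_j)$ in the next result can be obtained by orthonormalizing Jordan chains of $A$.

\begin{corollary}
Let $\Tt$ be a bounded semigroup and let $C$ satisfy \eqref{weiss}. Let $(e_j)$ be an orthonormal sequence in $D(A)$ such that, for each $n$, the span of $e_1,\dots,e_n$ is invariant under $A$ and the restriction of $A$ to it is stable. Let $a_1\ge a_2\ge\dots\ge0$ be square summable, let $(\epsilon_j)$ be independent uniform random signs, and put $x=\sum\epsilon_ja_je_j$. Then almost surely $CR(\cdot)x$ is the Laplace transform of a function $y\in L^2(0,\infty;Y)$, and
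\[
\mathbb E\int_0^\infty\|y(t)\|^2dt\le c\,m^2\sum_ja_j^2 .
\]
\end{corollary}

\begin{proof}
Put $p_j=\int_0^\infty\|CT(t)e_j\|^2dt$. Theorem \ref{matrix}(1) gives $p_1+\dots+p_n\le cnm^2$ for all $n$. Summation by parts yields $\sum a_j^2p_j\le cm^2\sum a_j^2$. Hence $y=\sum\epsilon_ja_jCT(\cdot)e_j$ converges almost surely in $L^2(0,\infty;Y)$, and it has the stated properties.
\end{proof}

\section{Counterexamples}\label{counter}

The first two examples come from Theorem \ref{main}(2). In both we have $\varphi(s+1)\le\varphi(s)$, so replacing $A$ by $A-I$ makes the semigroup exponentially stable without affecting the conclusions.

\begin{example}
Let $\varphi$ be given by \eqref{log} with $\gamma=\frac12$. Then $\varphi$ is decreasing, and $\sigma\varphi(\sigma)\le c\,r\varphi(r)$ for $\sigma\le r$. Hence $\varphi_*\ge\varphi/c$ and $\int_1^\infty\varphi_*^2\,d\sigma=\infty$. So there is an observation operator for the right shift which satisfies \eqref{bound} and is not finite-time admissible. By Theorem \ref{radial}, the bound \eqref{log} implies finite-time admissibility precisely when $\gamma>\frac12$.
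\end{example}

\begin{example}
The counterexamples in \cite{JPP09} concern operators which are not admissible at all. We show that the modified Weiss condition does not imply zero-class admissibility even for an admissible operator. Let
\[
\varphi(s)=\bigl(\sigma\log(2+|s|)\bigr)^{-1/2}.
\]
With $d=d(\lambda,s)$ we have $\re s\le d\re\lambda$ and $\log(2+|s|)\le2d\log(2+|\lambda|)$. Thus $\varphi/\sqrt2\le\varphi_*\le\varphi$.

For $h>1$ the integral $\int_1^h\varphi(\sigma+i\omega)^2d\sigma$ is at most $2$ if $|\omega|\ge\sqrt h$, and at most $\log h$ for the remaining $\omega$. Hence $\kappa_1(\varphi)<\infty$. For $r=1/\eta\ge2$, the square $(0,r^2)\times(0,r^2)$ shows that
\[
\kappa_\eta(\varphi)\ge\frac{\log r}{2\log(2+2r^2)}\ge\frac1c .
\]
The operator of Theorem \ref{main}(2) therefore satisfies the modified Weiss condition and is finite-time admissible, but it is not zero-class admissible.
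\end{example}

Haak \cite{Ha} proved that for exponentially stable analytic semigroups the Weiss condition is equivalent to admissibility with respect to the weak space $L^{2,\infty}$. He posed as an open problem whether this equivalence holds for all semigroups on Hilbert spaces. We show that it does not, using a continuous-time version of Foguel's operator \cite{Fo}.

\begin{theorem}
For every $\varepsilon>0$ there exist a positive $C_0$-semigroup on $H=L^2(0,1)\oplus L^2(0,1)$, with $\|T(t)\|\le1+\varepsilon$ and $T(1)=0$, and an operator $C\in\LL(D(A),\CC)$ satisfying \eqref{weiss}, such that for every $\eta>0$
\[
\sup\bigl\{\|CT(\cdot)x\|_{L^{2,\infty}(0,\eta)}:\ x\in D(A),\ \|x\|\le1\bigr\}=\infty .
\]
\end{theorem}

\begin{proof}
Functions on $(0,1)$ are extended by zero. Let $L(t)$ and $S(t)$ be the left and right shifts on $L^2(0,1)$, and put $a_k=4^{-k}$ for $k\ge1$. Define
\[
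(X(t)f)(\xi)=\sum_k\chi_{(a_k-t,a_k)}(\xi)\,f(2a_k-t-\xi),\qquad
T(t)=\begin{pmatrix}L(t)&\varepsilon X(t)\\0&S(t)\end{pmatrix}.
\]
Thus a wave moving to the right is partly copied, at each point $a_k$, into a channel moving to the left. Splitting $(a_k-t-r,a_k)$ at the point $a_k-t$ shows that $X(t+r)=L(t)X(r)+X(t)S(r)$, which is the semigroup law.

The $k$-th summand of $X(t)f$ is supported in the interval
\[
J_k(t)=(a_k-t,a_k)\cap(0,2a_k-t),
\]
and the reflection $\xi\mapsto2a_k-t-\xi$ maps $J_k(t)$ onto itself. These intervals are disjoint. Indeed, if $j>k$ and $J_j(t)\ne\emptyset$, then $t<2a_j\le a_k/2$, so that $J_k(t)\subset(a_k/2,a_k)$, whereas $J_j(t)\subset(0,a_k/4)$. Hence $\|X(t)f\|$ is the $L^2$ norm of $f$ on $\bigcup_kJ_k(t)$. The measure of this set is at most $\sum_k\min(t,a_k)$, which tends to $0$ with $t$. It follows that $\Tt$ is strongly continuous and $\|T(t)\|\le1+\varepsilon$. Clearly it is positive and $T(1)=0$.

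For $x=(g,f)\in H$ put
\[
(\Psi x)(t)=g(t)+\varepsilon\sum_k\chi_{(a_k,2a_k)}(t)f(2a_k-t),\qquad t>0 .
\]
Since $\sum a_k^{1/2}<\infty$, the operator $\Psi:H\to L^1(0,\infty)$ is bounded. From the definitions, $(\Psi T(r)x)(t)=(\Psi x)(t+r)$. For $x\in D(A)$ the function $\Psi x$ is therefore absolutely continuous, with derivative $\Psi Ax$. So $Cx=-\int_0^\infty\Psi Ax\,dt$ defines an element of $\LL(D(A),\CC)$ with $CT(\cdot)x=\Psi x$. The Weiss condition holds because
\[
|CR(s)x|=\Bigl|\int_0^\infty e^{-st}(\Psi x)(t)\,dt\Bigr|
\le\frac{\|g\|}{\sqrt{2\sigma}}+\varepsilon\|f\|\sum_ka_k^{1/2}e^{-\sigma a_k}\le\frac{c(1+\varepsilon)}{\sqrt\sigma}\|x\| .
\]

Finally, take the unit vector $x_N=(0,a_N^{-1/2}\chi_{(0,a_N)})$. Then $\Psi x_N=\varepsilon a_N^{-1/2}$ on the $N$ disjoint intervals $(2a_k-a_N,2a_k)$, $1\le k\le N$, each of length $a_N$. All but at most $k_\eta$ of them lie in $(0,\eta)$, where $k_\eta$ does not depend on $N$. Hence, for $N>k_\eta$,
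\[
\|\Psi x_N\|_{L^{2,\infty}(0,\eta)}\ge\varepsilon\sqrt{N-k_\eta}.
\]
A weak-type estimate on $D(A)$ would extend to $H$ by the continuity of $\Psi$ and Fatou's lemma. Letting $N\to\infty$ shows that no such estimate holds.
\end{proof}

\end{document}
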